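\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vt}{\,\overline{\otimes}\,}
\newcommand{\pt}{\,\widehat{\otimes}\,}

\begin{document}
\title{Iterated Bounded Approximation \\ and the Slice Map Property of II$_1$ Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A von Neumann algebra has Kraus's slice map property $S_\sigma$ if and only if its identity map can be reached from the normal finite rank maps by repeatedly taking $w^*$-limits of bounded nets. We call the number of steps required the approximation rank; one step corresponds to the weak$^*$ completely bounded approximation property. We prove that the ranks of II$_1$ factors with separable predual and property $S_\sigma$ are exactly the countable successor ordinals, and that each of them is attained by a group factor.

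We then show that property $S_\sigma$ for II$_1$ factors, and the approximation property of Haagerup and Kraus for two-generator groups, are complete coanalytic. In particular, neither admits a Borel criterion. The proofs rest on a lower bound for multipliers on quotients of lattices in $\Sp(n,1)$ which persists at every transfinite level.
\end{abstract}

\section{Introduction}

Let $\M$ be a von Neumann algebra and $X\subseteq\B(\mathcal K)$ a $w^*$-closed subspace. Tomiyama's slice maps $R_\rho=\rho\otimes\id$, $\rho\in\M_*$, send $\M\vt X$ into $X$ (\cite{To}). The slice map problem asks whether, conversely, every element of $\M\vt\B(\mathcal K)$ whose slices lie in $X$ belongs to $\M\vt X$. If this is so for all $X$, then $\M$ has property $S_\sigma$ (\cite{Kr1}). Ruan \cite{Ru} showed that this is exactly the condition under which $(\M\vt X)_*=\M_*\pt X_*$ for all $X$. For that reason it is the hypothesis under which Neufang \cite{Ne} amplifies arbitrary completely bounded maps from $\M$ to $\M\vt X$. The present article is concerned with the problem of recognizing the algebras which have this property.

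Kraus \cite{Kr2} proved that $S_\sigma$ is an approximation property: the identity has to lie in the $w^*$-closure of the normal finite rank maps in $\CB(\M)$. For a group von Neumann algebra $L(G)$ it is equivalent to the approximation property (AP) of $G$, introduced by Haagerup and Kraus \cite{HK}. Weakly amenable groups have the AP, and so does $\Z^2\rtimes \mathrm{SL}_2(\Z)$, which is not weakly amenable. Lafforgue and de la Salle \cite{LS} showed that $\mathrm{SL}_3(\Z)$ fails the AP, and for connected Lie groups a complete criterion was found in \cite{HKL}.

What sets $S_\sigma$ apart from semidiscreteness and from the weak$^*$ completely bounded approximation property (W$^*$CBAP) is that the approximating nets may be unbounded. By the Krein--\v Smulian theorem, one unbounded limit can be traded for a transfinite iteration of bounded ones. We call the length of this iteration the \emph{approximation rank}. The W$^*$CBAP means rank at most one, and $\Z^2\rtimes\mathrm{SL}_2(\Z)$ has rank two. We know of no earlier example of a group or a von Neumann algebra for which more than two steps were shown to be needed. So one might hope that a fixed number of steps always suffices, or at least that $S_\sigma$ can be expressed by countably many local conditions, as amenability and weak amenability can. Our results show that neither is the case.
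\begin{itemize}
\item[(a)] Every countable successor ordinal is the rank of a group II$_1$ factor (Theorem \ref{main}). No other value occurs for II$_1$ factors with separable predual and property $S_\sigma$ (Corollary \ref{values}). Thus there are exactly $\aleph_1$ levels between the W$^*$CBAP and $S_\sigma$.
\item[(b)] The rank is monotone under inclusions of II$_1$ factors, and it depends only on the complete isomorphism class of the predual (Proposition \ref{mono}).
\item[(c)] The II$_1$ factors with property $S_\sigma$ form a complete coanalytic set, and so do the two-generator groups with the AP (Theorem \ref{complete}). Hence no condition which asks for the existence of countably many data, subject to Borel requirements, is equivalent to $S_\sigma$ or to the AP. This is already so among the quotients of a single hyperbolic Kazhdan group.
\end{itemize}

The idea is the following. Cowling and Haagerup \cite{CH} showed that bounded approximations on a lattice in $\Sp(n,1)$ have norm at least $2n-1$. We prove that the same bound holds for every quotient of a cocompact lattice, and at every level of the iteration (Proposition \ref{rigid}). The reason is that, until the constant function $1$ has been reached, all multipliers obtained have mean zero, so that a theorem of Haagerup and Knudby \cite{HKn} applies to them. On the other hand, the wreath-like products of Chifan, Ioana, Osin and Sun \cite{CIOS} allow us to embed any group with the AP in such a quotient, which again has the AP. Letting $n$ tend to infinity forces the rank to increase.

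Several ingredients have been used before. Iterated $w^*$-limits go back to Mazurkiewicz and Banach (see the survey \cite{Os}), and their connection with coanalytic sets is familiar from the theory of sets of uniqueness (\cite{KL}). The invariant mean on the multipliers was used as an obstruction to the AP in \cite{HKL}. Wreath-like products serve in \cite{CDI} to embed arbitrary separable II$_1$ factors in factors with property (T). The closest earlier result of the type (c) known to us is that of Wesolek and Williams \cite{WW}, who showed that the elementary amenable groups form a coanalytic set which is not Borel. They, too, produce large ranks by iterating embeddings into finitely generated groups.

Section \ref{prel} contains the definition of the rank and its permanence properties. The groups of prescribed rank are constructed in Section \ref{constr}, and Section \ref{disc} treats the rank as an invariant of von Neumann algebras. The complexity of the slice map problem is determined in Section \ref{borel}. In Section \ref{banach} we add the corresponding statement for Grothendieck's approximation property, where a direct gluing argument is available.

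\section{Preliminaries and basic definitions}\label{prel}

Let $E$ be a linear subspace of a dual Banach space. Put $E^{(0)}=E$, let $E^{(\alpha+1)}$ be the space of $w^*$-limits of bounded nets in $E^{(\alpha)}$, and take unions at limit ordinals. By the Krein--\v Smulian theorem these spaces increase to the $w^*$-closure of $E$. If $J$ is a bounded linear map between dual spaces which is $w^*$-continuous on bounded sets, then transfinite induction gives
\begin{equation}\label{functor}
J\bigl(E^{(\alpha)}\bigr)\subseteq J(E)^{(\alpha)} .
\end{equation}

For a von Neumann algebra $\M$ we have $\CB(\M)=(\M_*\pt\M)^*$. On bounded sets the $w^*$-topology is that of pointwise $w^*$-convergence. Let $\F(\M)$ be the space of normal finite rank maps on $\M$.

The amplification $\Phi\mapsto\Phi\otimes\id$ is a $w^*$-continuous isometry of $\CB(\M)$ into $\CB(\M\vt\B(\ell_2))$, and it acts entrywise on matrices (\cite{Ne}). So each pair $p=(x,\omega)$ with $x\in\M\vt\B(\ell_2)$ and $\omega\in(\M\vt\B(\ell_2))_*$ defines an element $u_p$ of $\M_*\pt\M$ by
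$$u_p(\Phi)=\omega\bigl((\Phi\otimes\id)(x)\bigr),\qquad \|u_p\|\le|p|:=\|x\|\,\|\omega\| .$$
The set of all $u_p$ with $|p|\le1$ is norming. By forming direct sums, one sees that it is stable under countable absolutely convex combinations. It therefore contains the open unit ball, that is,
\begin{equation}\label{pairs}
\|u\|<\varepsilon\quad\Longrightarrow\quad u=u_p\ \text{ for some $p$ with }|p|<\varepsilon .
\end{equation}
In view of this, Kraus's theorem (\cite{Kr2}, Thm.\ 2.6) states that $\M$ has property $S_\sigma$ if and only if $\id_\M$ lies in the $w^*$-closure of $\F(\M)$.

\begin{defi}
The \emph{approximation rank} $\rk(\M)$ is the least ordinal $\alpha$ with $\id_\M\in\F(\M)^{(\alpha)}$. If there is no such ordinal, that is, if $\M$ fails $S_\sigma$, we put $\rk(\M)=\infty$.
\end{defi}

The rank is never a limit ordinal. It is $0$ exactly when $\M$ is finite-dimensional, and it is at most $1$ exactly when $\M$ has the W$^*$CBAP.

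For a locally compact group $G$, the space $B_2(G)$ of Herz--Schur multipliers consists of the continuous functions $\varphi$ which admit a representation
\begin{equation}\label{schur}
\varphi(st^{-1})=\langle\xi_s,\eta_t\rangle\qquad(s,t\in G)
\end{equation}
with bounded families in a Hilbert space. The norm $\|\varphi\|$ is the infimum of $\sup_s\|\xi_s\|\sup_t\|\eta_t\|$. By Grothendieck's double limit criterion, every such function is weakly almost periodic.

From now on all groups other than $\Sp(n,1)$ are countable and discrete, and ICC groups are non-trivial. The space $B_2(G)$ is the dual of a completion of $\ell_1(G)$. On its bounded sets the $w^*$-topology is the metrizable topology of pointwise convergence. The following operations do not increase the norm: translation, restriction to a subgroup, extension by zero from a subgroup, and composition with a homomorphism. Moreover, $\|\varphi\otimes\psi\|\le\|\varphi\|\,\|\psi\|$. We refer to \cite{BO} for these facts.

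\begin{defi}
Let $A_0(G)$ be the space of finitely supported functions on $G$, and put $A_\alpha(G)=A_0(G)^{(\alpha)}\subseteq B_2(G)$. The \emph{approximation rank} $\rk(G)$ is the least $\alpha$ with $1\in A_\alpha(G)$, or $\infty$ if there is none. We denote by $\Lambda_\alpha(G)\in[1,\infty]$ the infimum of $\sup_k\|\varphi_k\|$ over all sequences in $A_\alpha(G)$ which converge pointwise to $1$.
\end{defi}

Thus $G$ has the AP if and only if $\rk(G)\neq\infty$, and $\rk(G)=0$ if and only if $G$ is finite. The number $\Lambda_0(G)$ is the Cowling--Haagerup constant. In general, $\rk(G)\le\alpha+1$ if and only if $\Lambda_\alpha(G)<\infty$.

The next two lemmas are obtained by counting steps in the arguments of \cite{HK}.

\begin{lemma}\label{same}
We have $\rk(L(G))=\rk(G)$.
\end{lemma}

\begin{proof}
Each $\varphi\in B_2(G)$ defines a normal map $\lambda_g\mapsto\varphi(g)\lambda_g$ on $L(G)$ with completely bounded norm $\|\varphi\|$. Conversely, each $\Phi\in\CB(L(G))$ defines a multiplier $\varphi_\Phi(g)=\tau(\Phi(\lambda_g)\lambda_g^*)$ with $\|\varphi_\Phi\|\le\|\Phi\|_{\mathrm{cb}}$ (\cite{BO}, \S12.3). Both assignments are $w^*$-continuous on bounded sets, and they interchange $1$ and $\id$.

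The first sends $A_0(G)$ into $\F(L(G))$. The second sends $\F(L(G))$ into $\ell_2(G)$. Since $\ell_2(G)$ lies in the norm closure of $A_0(G)$, we have $\ell_2(G)^{(\alpha)}=A_\alpha(G)$ for $\alpha\ge1$. The assertion now follows from \eqref{functor}, as either rank is $0$ exactly for finite $G$.
\end{proof}

\begin{lemma}\label{perm}
\begin{itemize}
\item[(i)] If $H\le G$, then $\rk(H)\le\rk(G)$ and $\Lambda_\alpha(H)\le\Lambda_\alpha(G)$ for all $\alpha$.
\item[(ii)] $\rk(G\times H)=\max\{\rk(G),\rk(H)\}$.
\item[(iii)] If $G$ is the increasing union or the direct sum of groups $G_k$, then $\rk(G)\le(\sup_k\rk(G_k))+1$.
\item[(iv)] If $N$ is normal in $G$ and $G/N$ is weakly amenable, then $\rk(G)\le\rk(N)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{functor} to the restriction map. For (ii), induction on $\alpha$ shows that $\varphi\otimes\psi\in A_\alpha(G\times H)$ whenever $\varphi\in A_\alpha(G)$ and $\psi\in A_\alpha(H)$.

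By \eqref{functor}, the spaces $A_\alpha(G)$ are translation invariant, and $1_H\in A_\alpha(G)$ for every subgroup $H$ of rank at most $\alpha$. For an increasing union, the functions $1_{G_k}$ have norm one and converge to $1$. Together with (ii), this gives (iii). In (iv), a finitely supported function on $G/N$ pulls back to a linear combination of translates of $1_N$. So a bounded approximation of $1$ in $A_0(G/N)$ yields one in $A_{\rk(N)}(G)$.
\end{proof}

We write $\G$ for the space of marked groups. Its points are the normal subgroups $K$ of the free group $\FF_\infty$, and we identify $K$ with the group $\FF_\infty/K$ together with its generating sequence. As a closed subset of $\{0,1\}^{\FF_\infty}$, the space $\G$ is compact and metrizable. The space $\G_2$ is defined in the same way from $\FF_2$.

The von Neumann algebras on $\ell_2$ carry the Effros Borel structure (\cite{Ef}). This is a standard Borel space in which the II$_1$ factors form a Borel set. There are Borel maps which select $w^*$-dense sequences in the unit balls of $\M$ and of $\M'$.

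A \emph{tree} is a non-empty set of finite sequences of natural numbers which is closed under taking initial segments. It is \emph{well-founded} if it has no infinite branch. The trees form a compact metrizable space. The well-founded ones form a \emph{complete coanalytic} subset: this set is coanalytic, and every coanalytic subset of a standard Borel space is its preimage under some Borel map. A complete coanalytic set is not analytic, and in particular not Borel. Our reference for descriptive set theory is \cite{Ke}.

\section{The main construction}\label{constr}

\begin{theorem}\label{main}
For every countable successor ordinal $\beta$ there is an ICC group $G$ with $\rk(G)=\beta$. Consequently, $L(G)$ is a II$_1$ factor with property $S_\sigma$ and approximation rank $\beta$.
\end{theorem}

The proof requires a lower bound and an embedding theorem. For each $n\ge2$ we fix a torsion-free cocompact lattice $\Gamma_n$ in $\Sp(n,1)$. It is a non-elementary hyperbolic group with property (T).

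Let us say that a function on a group \emph{averages to zero} if $0$ is a uniform limit of convex combinations of its left translates. This property is preserved under composition with surjective homomorphisms.

\begin{lemma}\label{mean}
If $\alpha<\rk(G)$, then every $\varphi\in A_\alpha(G)$ averages to zero.
\end{lemma}

\begin{proof}
Let $\beta\le\alpha$ be least with $\varphi\in A_\beta(G)$. If $\beta=0$, the assertion holds because $G$ is infinite. Otherwise $\beta=\gamma+1$, and $\varphi$ lies in the pointwise closure $C$ of some ball of $A_\gamma(G)$ centred at $0$. The set $C$ is convex, translation invariant and contained in $A_\beta(G)$.

Since $\varphi$ is weakly almost periodic, the Ryll-Nardzewski theorem provides a constant function $c$ in the uniformly closed convex hull of its left translates. Then $c\in C$. As $1\notin A_\beta(G)$, it follows that $c=0$.
\end{proof}

We shall use two theorems on the groups $\Sp(n,1)$, $n\ge2$.
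\begin{itemize}
\item[(V)] Every continuous weakly almost periodic function on $\Sp(n,1)$ has a limit at infinity (Veech \cite{Ve}).
\item[(HK)] If a sequence in $B_2(\Sp(n,1))\cap C_0(\Sp(n,1))$ converges to $1$ uniformly on compact sets, then the supremum of its norms is at least $2n-1$. This is the computation of the weak Haagerup constant by Haagerup and Knudby \cite{HKn}, which builds on \cite{CH}.
\end{itemize}

\begin{prop}\label{rigid}
Let $G$ be a quotient of $\Gamma_n$. Then $\Lambda_\alpha(G)\ge 2n-1$ for every ordinal $\alpha<\rk(G)$.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_n$ and $L=\Sp(n,1)$. By Lemma \ref{mean} and composition with the quotient map, it suffices to prove the following: if $\varphi_k\in B_2(\Gamma)$ average to zero and converge pointwise to $1$, then $\sup_k\|\varphi_k\|\ge2n-1$. We use the induction of multipliers from a lattice, due to Haagerup.

Choose a relatively compact Borel set $\Omega$ such that $L$ is the disjoint union of the sets $\Omega s$, $s\in\Gamma$. Normalize the Haar measure so that $\Omega$ has measure one. For $g\in L$ and $z\in\Omega$ write
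$$gz=(g\cdot z)\,\gamma(g,z),\qquad g\cdot z\in\Omega,\quad\gamma(g,z)\in\Gamma .$$
Each map $z\mapsto g\cdot z$ is a measure preserving bijection of $\Omega$. For $\varphi\in B_2(\Gamma)$ and a bounded, compactly supported Borel function $f$ on $L$, put
$$\varphi_f(g)=\int_\Omega\ \sum_{s\in\Gamma}f(gzs^{-1})\,\varphi(s)\,dz .$$
This is the integral over $L$ of $f(g\,\cdot)$ against the bounded function $zs^{-1}\mapsto\varphi(s)$. Hence $\varphi_f$ is continuous, and
\begin{equation}\label{sup}
\|\varphi_f\|_\infty\le\|f\|_1\|\varphi\|_\infty .
\end{equation}
Represent $\varphi$ as in \eqref{schur}. On replacing $z$ by $y\cdot z$ and putting $r=s\gamma(y,z)$, we find
$$\varphi_f(xy^{-1})=\int_\Omega\Bigl\langle\sum_{r\in\Gamma}f(xzr^{-1})\,\xi_r\,,\ \eta_{\gamma(y,z)}\Bigr\rangle\,dz\qquad(x,y\in L).$$
The number of non-zero terms in the sum is bounded independently of $x$ and $z$. So $\varphi_f\in B_2(L)$. For $f=1_\Omega$ there is exactly one term. Thus the function
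$$\widehat\varphi(g):=\varphi_{1_\Omega}(g)=\int_\Omega\varphi(\gamma(g,z))\,dz$$
satisfies $\|\widehat\varphi\|\le\|\varphi\|$.

By (V), the function $\varphi_f$ has a limit $\ell(f,\varphi)$ at infinity. By \eqref{sup}, $f\mapsto\ell(f,\varphi)$ extends to a bounded functional on $L_1(L)$. This functional is left invariant, because a left translation of $f$ results in a left translation of $\varphi_f$. Therefore
$$\ell(f,\varphi)=\ell(\varphi)\int_Lf,\qquad\text{where }\ \ell(\varphi)=\lim_{g\to\infty}\widehat\varphi(g).$$
The functional $\ell$ is linear, and $|\ell(\varphi)|\le\|\varphi\|_\infty$. For $a\in\Gamma$ we have $(\varphi(a\,\cdot))_f=\varphi_{f(\cdot\,a)}$. Since $L$ is unimodular, it follows that $\ell(\varphi(a\,\cdot))=\ell(\varphi)$. So $\ell$ vanishes on all multipliers which average to zero. In particular, $\widehat\varphi_k\in C_0(L)$.

For $g$ in a compact set $K$, the elements $\gamma(g,z)$ lie in the finite set $\Gamma\cap\Omega^{-1}K\Omega$. Hence $\widehat\varphi_k\to1$ uniformly on compact sets, and (HK) gives the assertion.
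\end{proof}

We turn to the embedding. Its first half is the construction of B.~H.~Neumann and H.~Neumann \cite{NN}, for which we have to keep track of the rank and of continuity.

Let $H\in\G$ have the generators $h_1,h_2,\dots$. In the unrestricted wreath product $H^\Z\rtimes\langle t\rangle$, where $(tat^{-1})(m)=a(m-1)$, let $D$ be the group of functions which are trivial near $-\infty$ and constant near $+\infty$. Put $P=D\rtimes\langle t\rangle$. For $h\in H$, let $h^+\in D$ be equal to $h$ at the points $m\ge0$ and trivial elsewhere. The commutator $[h^+,t]=h^+t(h^+)^{-1}t^{-1}$ is equal to $h$ at $0$ and trivial elsewhere.

Next consider $P^\Z\rtimes\langle s\rangle$, where $s$ is again the shift. Define $f\in P^\Z$ by
$$f(2^{2i-1})=t,\qquad f(2^{2i})=h_i^+\qquad(i\ge1),$$
and let $f$ be trivial at all other points. We put $E(H)=\langle f,s\rangle\in\G_2$.

\begin{lemma}\label{two}
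The map $E:\G\to\G_2$ is continuous, and $E(H)$ contains a copy of $H$. In the sequence
$$H,\quad D,\quad P,\quad \textstyle\bigoplus_\Z P,\quad E(H),$$
the rank increases by at most one at each step. If $H$ is ICC, then so are all five groups.
\end{lemma}

\begin{proof}
The function $f_k=s^{-k}fs^k$ is supported in $S_k=\{2^j-k:j\ge1\}$. A non-zero integer has at most one representation as $2^i-2^j$. So $S_k\cap S_l$ has at most one point for $k\ne l$. It follows that the $f_k$ commute modulo $\bigoplus_\Z P$, and hence that the quotient of $E(H)$ by $E(H)\cap\bigoplus_\Z P$ is metabelian. Furthermore, $D$ is an increasing union of finite powers of $H$. The assertion on ranks now follows from Lemma \ref{perm}.

The commutator $[f_{2^{2i}},f_2]$ is supported at $0$, where it takes the value $[h_i^+,t]$. Regard $P^\Z\rtimes\langle s\rangle$ as a subgroup of $H^{\Z^2}\rtimes\mathrm{Sym}(\Z^2)$. We have just seen that $E(H)$ contains the copy of $H$ at $(0,0)$. Conjugation by powers of $f_2$ and of $s$ shows that it contains $\bigoplus_{\Z^2}H$. So each of the five groups lies between $\bigoplus_IH$ and $H^I\rtimes\mathrm{Sym}(I)$ for some set $I$.

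If $H$ is ICC, then every such group is ICC. Indeed, a non-trivial element either moves some $i\in I$, or belongs to $H^I$ and is non-trivial at some $i$. In both cases the copy of $H$ at $i$ produces infinitely many conjugates.

For continuity, fix a word $w$ in $f$ and $s$. We show that its triviality depends only on the triviality of finitely many words in $H$. We may assume that the exponent sum of $s$ is zero, so that $w$ is a word in finitely many $f_k$. The corresponding sets $S_k$ are disjoint outside a finite set $S$. If some $f_k$ has exponent sum $d\ne0$, then $w$ takes the value $t^d$ somewhere, and so it is non-trivial for every $H$. Otherwise $w$ is trivial outside $S$, and its value at each point of $S$ is a fixed word in $t$ and the $h_i^+$. Such a word is trivial if and only if the exponent sum of $t$ vanishes and the finitely many values of the resulting step function are trivial. These values are fixed words in the $h_i$.
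\end{proof}

A group $W$ is a \emph{wreath-like product} of $A$ and $B$ if there is an exact sequence
$$1\longrightarrow\bigoplus_{b\in B}A_b\longrightarrow W\stackrel{\pi}{\longrightarrow}B\longrightarrow1$$
in which $A_b\cong A$ and $wA_bw^{-1}=A_{\pi(w)b}$ for all $w\in W$ and $b\in B$. We need the following theorem of Chifan, Ioana, Osin and Sun (\cite{CIOS}; see also \cite{CDI}).
\begin{itemize}
\item[(W)] Let $\Gamma$ be a torsion-free non-elementary hyperbolic group, and let $A$ be a finitely generated group. Then some quotient of $\Gamma$ is a wreath-like product of $A$ and a hyperbolic group $B$.
\end{itemize}
We also use Ozawa's theorem \cite{Oz} that hyperbolic groups are weakly amenable.

\begin{prop}\label{embed}
For each $n\ge2$ there is a continuous map $W_n:\G\to\G$ with the following properties.
\begin{itemize}
\item[(i)] $W_n(H)$ is an ICC quotient of $\Gamma_n$ which contains a copy of $H$.
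\item[(ii)] If $H$ has the AP, then so does $W_n(H)$, and $\rk(W_n(H))\le\rk(H)+6$.
\item[(iii)] If $H$ is an ICC group with the AP and $\rk(W_n(H))>\rk(H)$, then there is an ICC group of rank $\rk(H)+1$.
\end{itemize}
\end{prop}

\begin{proof}
Apply (W) to $\Gamma_n$ and $A=\FF_2$, and fix a surjection of $\FF_\infty$ onto the resulting group $W$. The group $B$ is infinite. Otherwise a subgroup of finite index in the Kazhdan group $W$ would map onto $\Z$.

Identify $A_e$ with $\FF_2$, and write $E(H)=A_e/K$. For $b\in B$ put $K_b=wKw^{-1}$, where $\pi(w)=b$. This does not depend on the choice of $w$, since the kernel of $\pi$ acts on $A_e$ by inner automorphisms. So $\bigoplus_bK_b$ is normal in $W$, and we define
$$W_n(H)=W\Big/\bigoplus_{b\in B}K_b .$$
Whether a given element of $W$ belongs to $\bigoplus_bK_b$ depends only on whether finitely many fixed elements of $\FF_2$ belong to $K$. By Lemma \ref{two}, the map $W_n$ is therefore continuous.

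The group $W_n(H)$ is a wreath-like product of the non-trivial group $E(H)$ and $B$. In particular it contains $H$. To see that it is ICC, let $w\neq e$. If $\pi(w)=e$, then the supports of the conjugates of $w$ run through all translates of a non-empty finite subset of $B$, and there are infinitely many of these. If $\pi(w)=b\ne e$, take a non-trivial element $a$ of the summand at $c\in B$. Then $awa^{-1}w^{-1}$ has support $\{c,bc\}$, and varying $c$ gives infinitely many conjugates. This proves (i).

Finally, extend the sequence in Lemma \ref{two} by the two groups $\bigoplus_BE(H)$ and $W_n(H)$. Since $B$ is weakly amenable, Lemma \ref{perm} shows that the rank increases by at most one in each of the six steps. This gives (ii). Under the hypotheses of (iii), all seven groups are ICC, and the first one whose rank exceeds $\rk(H)$ has rank $\rk(H)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
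We argue by transfinite induction. The group $\FF_2$ is ICC and has rank $1$.

Let $\lambda$ be a countable limit ordinal, and let $G_k$ be ICC groups whose ranks increase to $\lambda$. Their direct sum is ICC. By Lemma \ref{perm}, its rank is $\lambda$ or $\lambda+1$. As a rank is never a limit ordinal, it is $\lambda+1$.

Now let $H$ be an ICC group of rank $\alpha+1$. We have to find one of rank $\alpha+2$. By Proposition \ref{embed} (i) and (iii), we may assume that $\rk(W_n(H))=\alpha+1$ for all $n$. The group $G=\bigoplus_{n\ge2}W_n(H)$ is ICC, and $\rk(G)\le\alpha+2$. By Lemma \ref{perm} (i) and Proposition \ref{rigid},
$$\Lambda_\alpha(G)\ \ge\ \Lambda_\alpha(W_n(H))\ \ge\ 2n-1\qquad(n\ge2).$$
Hence $\Lambda_\alpha(G)=\infty$, and $\rk(G)=\alpha+2$.

The statement on $L(G)$ follows from Lemma \ref{same}.
\end{proof}

\section{Discussion of the approximation rank}\label{disc}

We first record the invariance properties of the rank.

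\begin{prop}\label{mono}
Let $\M$ and $\Nn$ be von Neumann algebras. If $\id_\Nn=\Psi\circ\Theta$ for normal completely bounded maps $\Theta:\Nn\to\M$ and $\Psi:\M\to\Nn$, then $\rk(\Nn)\le\rk(\M)$. In particular, algebras with completely isomorphic preduals have the same rank. If $\M$ is a II$_1$ factor and $\Nn$ is a von Neumann subalgebra of a corner of $M_k(\M)$, then $\rk(\Nn)\le\rk(\M)$.
\end{prop}

\begin{proof}
Apply \eqref{functor} to the map $\Phi\mapsto\Psi\Phi\Theta$. For the last statement, the map $\Phi\mapsto\Phi\otimes\id_{M_k}$ shows that $\rk(M_k(\M))\le\rk(\M)$. Now take for $\Psi$ the compression to the corner, followed by the trace preserving conditional expectation.
\end{proof}

The predual $\M_*\pt\M$ of $\CB(\M)$ is not separable unless $\M$ is finite-dimensional. So an argument is needed to see that the iteration reaches the identity at a countable stage.

\begin{prop}\label{countable}
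If $\M$ has separable predual and property $S_\sigma$, then $\rk(\M)$ is countable.
\end{prop}

\begin{proof}
For $u\in\M_*\pt\M$, let $\|u\|_\alpha$ be the norm of the restriction of $u$ to $\F(\M)^{(\alpha)}$. By the bipolar theorem,
\begin{equation}\label{bipolar}
\Phi\in\F(\M)^{(\alpha+1)}\quad\Longleftrightarrow\quad u\mapsto u(\Phi)\ \text{ is continuous for }\|\cdot\|_\alpha .
\end{equation}
Choose normal rank one contractions $\Phi_1,\Phi_2,\dots$ whose span is $w^*$-dense in $\F(\M)$. The pairs $p=(x,\omega)$ of Section \ref{prel} form a standard Borel space. On it, $|p|$ is a Borel function, and so is $u_p(\Phi)$ for each normal $\Phi$.

Let $\mathcal T$ be the set of finite sequences $(p_0,\dots,p_k)$ for which the sums $v_j=u_{p_0}+\dots+u_{p_j}$ satisfy
$$v_0(\id)=1,\qquad |p_j|<2^{-j-1}\quad(1\le j\le k),\qquad \sup_i|v_j(\Phi_i)|\le2^{-j-2}\quad(0\le j\le k).$$
Along an infinite branch of $\mathcal T$, the $v_j$ would converge to a functional which vanishes on $\F(\M)$ but not at $\id$. This is excluded by $S_\sigma$. So proper extension is a well-founded Borel relation on $\mathcal T$. By the boundedness theorem (\cite{Ke}, Thm.\ 31.1), the ordinal heights of the elements of $\mathcal T$ with respect to this relation have a countable upper bound.

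We claim that an element $(p_0,\dots,p_k)$ of $\mathcal T$ with $\|v_k\|_\alpha<2^{-k-2}$ has height at least $\alpha$. Suppose that this is known for all $\beta<\alpha$, and fix such a $\beta$. Then there is $w$ with
$$\|w\|<2^{-k-2}\qquad\text{and}\qquad\|v_k+w\|_\beta<2^{-k-3}.$$
Indeed, otherwise the Hahn--Banach theorem yields a non-zero $\Phi$, continuous for $\|\cdot\|_\beta$, with $\mathrm{Re}\,v_k(\Phi)\ge2^{-k-2}\|\Phi\|_{\mathrm{cb}}$. By \eqref{bipolar} we have $\Phi\in\F(\M)^{(\alpha)}$, contrary to the assumption on $v_k$. By \eqref{pairs}, we can write $w=u_{p_{k+1}}$ with $|p_{k+1}|<2^{-k-2}$. Then $(p_0,\dots,p_{k+1})$ belongs to $\mathcal T$ and has height at least $\beta$. This proves the claim.

If $\rk(\M)>\alpha+1$, then by \eqref{bipolar} there is $v_0$ with $v_0(\id)=1$ and $\|v_0\|_\alpha<1/4$. So $\mathcal T$ has an element of height at least $\alpha$. This cannot happen for all countable $\alpha$.
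\end{proof}

\begin{cor}\label{values}
The approximation ranks of the II$_1$ factors with separable predual and property $S_\sigma$ are exactly the countable successor ordinals. The ranks of those which are factors of ICC Kazhdan groups are unbounded in $\omega_1$.
\end{cor}

\begin{proof}
The first statement combines Theorem \ref{main} with Proposition \ref{countable}. For the second, apply $W_2$ to the groups of Theorem \ref{main}.
\end{proof}

\section{The complexity of the slice map problem}\label{borel}

\begin{theorem}\label{complete}
There is a Borel map $T\mapsto G_T$ from the space of trees to $\G$, whose values are ICC quotients of $\Gamma_2$, such that
$$T\text{ is well-founded}\iff G_T\text{ has the AP}\iff L(G_T)\text{ has property }S_\sigma .$$
The II$_1$ factors on $\ell_2$ with property $S_\sigma$ form a complete coanalytic set. So do the groups with the AP, both in $\G$ and in $\G_2$.
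\end{theorem}

The failure of the AP along an infinite branch comes from the following chain condition. Note that it involves only lattices of real rank one, each of which is weakly amenable.

\begin{prop}\label{chain}
Let $G_0\ge G_1\ge G_2\ge\cdots$ be infinite groups such that $G_k$ is a quotient of $\Gamma_{n_k}$, where $n_k\to\infty$. Then $G_0$ does not have the AP.
\end{prop}

\begin{proof}
Suppose that it does. The ranks $\rk(G_k)$ then form a non-increasing sequence of successor ordinals. So they are all equal to some $\alpha+1$ for $k\ge k_0$. By Lemma \ref{perm} (i) and Proposition \ref{rigid},
$$\infty>\Lambda_\alpha(G_{k_0})\ge\Lambda_\alpha(G_k)\ge2n_k-1\qquad(k\ge k_0),$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
For a finite sequence $\sigma$, write $|\sigma|$ for its length and $\sigma i$ for its extension by $i\in\N$. We mark direct sums by means of a fixed enumeration of $\N\times\N$. Then the direct sum is a continuous map $\G^\N\to\G$. Call a family $(G_\sigma)$ in $\G$, indexed by all finite sequences, a \emph{solution} for the tree $T$ if
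\begin{equation}\label{rec}
G_\sigma=W_{|\sigma|+2}\Bigl(\bigoplus_{i\in\N}G_{\sigma i}\Bigr)\quad(\sigma\in T),\qquad G_\sigma=\{e\}\quad(\sigma\notin T).
\end{equation}
By the continuity of the maps $W_n$, the pairs consisting of a tree and a solution for it form a compact set.

Every tree has a solution. Indeed, given $d$, let $G_\sigma$ be trivial for $|\sigma|\ge d$, and define the remaining groups by \eqref{rec}, in order of decreasing length. Any cluster point of these families, as $d\to\infty$, is a solution. By the uniformization theorem for sets with compact sections (\cite{Ke}, Thm.\ 28.8), we can choose a solution for each $T$ in a Borel way. We put $G_T=G_\emptyset$. By Proposition \ref{embed} (i), this is an ICC quotient of $\Gamma_2$.

If $T$ is well-founded, then induction along $T$ shows that every $G_\sigma$ has the AP; here we use Lemma \ref{perm} (iii) and Proposition \ref{embed} (ii). If $T$ has an infinite branch, with initial segments $\sigma_0,\sigma_1,\dots$, then $G_{\sigma_k}$ is an infinite quotient of $\Gamma_{k+2}$ which contains a copy of $G_{\sigma_{k+1}}$. So $G_T$ fails the AP by Proposition \ref{chain}. Together with Lemma \ref{same}, this proves the two equivalences.

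Next we show that $S_\sigma$ is coanalytic. If $\Phi=\rho(\cdot)\,y$, then $(\Phi\otimes\id)(x)=y\otimes R_\rho(x)$. So, by \eqref{pairs} and the Hahn--Banach theorem, a von Neumann algebra $\M\subseteq\B(\ell_2)$ fails $S_\sigma$ if and only if there are $x\in\B(\ell_2\otimes\ell_2)$ and $\omega\in\B(\ell_2\otimes\ell_2)_*$ such that
$$x\in(\M'\otimes1)',\qquad\omega(x)=1,\qquad\omega(y\otimes R_\rho(x))=0\quad(y\in\M,\ \rho\in\B(\ell_2)_*).$$
It is enough to test these conditions on $w^*$-dense sequences in the unit balls of $\M$ and $\M'$, and on a dense sequence of functionals $\rho$. They are therefore Borel in $(\M,x,\omega)$, and the failure of $S_\sigma$ is an analytic condition.

For an infinite marked group $G$, identify $\ell_2(G)$ with $\ell_2$ by listing the elements of $G$ in the order in which they first appear in a fixed enumeration of the free group. The matrix entries of the generators are Borel functions of $G$, and hence $G\mapsto L(G)$ is a Borel map. The finite groups form a Borel set, and all of them have the AP. So the AP is coanalytic in $\G$ and in $\G_2$.

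Completeness now follows from the three Borel maps $T\mapsto L(G_T)$, $T\mapsto G_T$ and $T\mapsto E(G_T)$. For the last one, note that by Lemma \ref{two} the group $E(H)$ has the AP if and only if $H$ does.
\end{proof}

The theorem separates the AP from all of its analytic consequences at once. As an illustration, recall from \cite{HKL} that $G$ has \emph{property} (T$^*$) if the unique invariant mean $m$ on $B_2(G)$ is $w^*$-continuous. This property implies property (T), and it is the obstruction by which the AP for connected Lie groups is decided there.

\begin{cor}
Every analytic subset of $\G$ which contains all groups with the AP also contains an ICC Kazhdan group without the AP. In particular, there is an exact ICC Kazhdan group which fails the AP although none of its infinite subgroups has property {\rm(T$^*$)}.
\end{cor}

\begin{proof}
The preimage of such a set under $T\mapsto G_T$ is analytic and contains all well-founded trees. So it contains a tree which is not well-founded.

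Groups with the AP are exact. Exactness is an analytic condition, since it amounts to the existence of a sequence of positive definite kernels of finite propagation which converge to $1$ uniformly on tubes (\cite{BO}, \S\S5.1 and 12.4). Moreover, no infinite subgroup of a group with the AP has (T$^*$), because $m$ vanishes on its finitely supported functions.

Groups with (T$^*$) are finitely generated, so it remains to see that (T$^*$) is a Borel condition. For a finitely supported function $\mu$ on $\FF_\infty$, let $\|\mu\|_G$ be its norm as a functional on $B_2(G)$. This is an upper semicontinuous function of $G$, since the unit ball of $B_2(\FF_\infty)$ is compact for pointwise convergence. If $\mu$ has total mass one, then
$$\|\mu-m\|_{B_2(G)^*}\ \le\ \sup_g\|\mu-\delta_g*\mu\|_G\ \le\ 2\,\|\mu-m\|_{B_2(G)^*} .$$
The first inequality holds because $m(\varphi)$ is a uniform limit of averages of translates of $\varphi$, and the second because $m$ is invariant. So $G$ has (T$^*$) if and only if the infimum of the middle term, over all $\mu$ with values in $\mathbb Q+i\mathbb Q$ and mass one, is zero.
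\end{proof}

\section{Grothendieck's approximation property}\label{banach}

For Banach spaces, one can glue finite-dimensional pieces of a single counterexample along a tree. We include the short argument, which we have not seen recorded. Separable Banach spaces are coded, in the usual Borel way, by seminorms on the rational span of a countable set of vectors.

\begin{prop}
The separable Banach spaces with the approximation property form a complete coanalytic set.
\end{prop}

\begin{proof}
By Grothendieck's criterion, $X$ fails the approximation property if and only if there are sequences with $\sum\|x_k\|\,\|x_k^*\|<\infty$ such that $\sum x_k^*(x_k)=1$ and $\sum x_k^*(x)x_k=0$ for all $x\in X$. This is an analytic condition.

Let $Y$ be a separable space without the approximation property (\cite{En}). Choose a linearly independent sequence $y_0,y_1,\dots$ with dense span, and put $Y_k=\mathrm{span}\{y_0,\dots,y_k\}$. For a tree $T$, let $V_T$ be the vector space with basis $(e_\sigma)_{\sigma\in T}$. Define $j_\sigma:Y_{|\sigma|}\to V_T$ by sending $y_k$ to $e_{\sigma|k}$, where $\sigma|k$ is the initial segment of length $k$. Put
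$$\|v\|_T=\inf\Bigl\{\sum_\sigma\|x_\sigma\|\ :\ v=\sum_{\sigma\in T}j_\sigma(x_\sigma)\ \text{(finite sum)}\Bigr\},$$
and let $X_T$ be the separated completion of $V_T$. We set $e_\sigma=0$ for $\sigma\notin T$. Then the seminorm of each fixed linear combination of the $e_\sigma$ is upper semicontinuous in $T$, so $T\mapsto X_T$ is Borel.

The map $e_\sigma\mapsto y_{|\sigma|}$ extends to a contraction $q:X_T\to Y$. Along an infinite branch, the maps $j_\sigma$ combine to a contraction $j:Y\to X_T$ with $qj=\id_Y$. In this case $X_T$ fails the approximation property.

Suppose that $T$ is well-founded. For $\sigma\in T$, let $T[\sigma]$ be the tree of all elements of $T$ comparable with $\sigma$, and put $F=j_\sigma(Y_{|\sigma|})$. The definition of the seminorms gives
$$X_{T[\sigma]}/F\ =\ \Bigl(\bigoplus_{i:\ \sigma i\in T}X_{T[\sigma i]}/F\Bigr)_{\ell_1}.$$
The approximation property passes to $\ell_1$-sums. As $F$ is finite-dimensional, a space has this property if and only if its quotient by $F$ does. By induction along $T$, every $X_{T[\sigma]}$ has the approximation property, and in particular $X_T=X_{T[\emptyset]}$ has it.
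\end{proof}

\end{document}
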